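# Subsample ridge ensembles through two rank-one identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Patil and Kuchibhotla stated that generalized cross-validation (GCV) is strongly consistent for the full subsample ridge ensemble, uniformly in the subsample size. We give a short proof. Two exact identities show that the ensemble is close in operator norm to a single ridge regression, so no limiting risk has to be computed. The proof covers every penalty $\lambda>0$, and $\lambda=0$ when $\lim p/n>1$. These are exactly the parameters for which the statement is true: for all others we give Gaussian counterexamples and prove a corrected statement. We also derive the same authors' equivalence between optimal subsampling and optimal ridge regularization.

## 1. Setting and results

Let $X=Z\Sigma^{1/2}\in\mathbb R^{n\times p}$ have rows $x_i^\top$, let $y=X\beta_0+\varepsilon$, and let $p/n\to\phi\in(0,\infty)$. We assume the following.

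- The entries of $Z$ are i.i.d. with mean $0$ and variance $1$.
- The entries of $\varepsilon$ are i.i.d. with mean $0$ and variance $\sigma^2$, and are independent of $Z$.
- Both laws have a finite moment of order $4+\delta$ for some $\delta>0$.
- $\Sigma$ and $\beta_0$ are deterministic, $\Sigma$ has spectrum in $[r_{\min},r_{\max}]\subset(0,\infty)$, and $\|\beta_0\|$ is bounded.

As usual for almost sure statements, $Z$ is a corner of one infinite array and $\varepsilon$ is the start of one infinite sequence. Scalars stand for multiples of the identity matrix, and $\|b\|_\Sigma^2=b^\top\Sigma b$.

Fix $\lambda\ge0$. For $I\subset[n]$ with $|I|=k$, the ridge fit on $I$ minimizes $k^{-1}\sum_{i\in I}(y_i-x_i^\top b)^2+\lambda\|b\|^2$. For $\lambda=0$ take the minimizer of least norm. The *full ensemble* $\tilde\beta_k$ is the average of these $\binom nk$ fits, and $\tilde\beta_0=0$. Let $S_k$ be the matrix of the map $y\mapsto X\tilde\beta_k$. The risk and its GCV estimate are
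$$R_k=\sigma^2+\|\tilde\beta_k-\beta_0\|_\Sigma^2,\qquad \mathrm{gcv}_k=\frac{\|y-S_ky\|^2/n}{(1-\operatorname{tr}S_k/n)^2}.$$
If $\lambda=0$ and $k=n=\operatorname{rank}X$, this ratio is $0/0$, and we use its limit as $\lambda\downarrow0$, as in [PWRT].

Theorem 3.1 of [DPK] asserts that $\max_k|\mathrm{gcv}_k-R_k|\to0$ almost surely, for all $\lambda\ge0$ and all $\phi$. The maximum is over any grid that asymptotically fills $[0,n]$.

**Theorem 1.** *If $\lambda>0$ or $\phi>1$, then $\max_{0\le k\le n}|\mathrm{gcv}_k-R_k|\to0$ almost surely.*

The limiting spectral distributions assumed in [DPK] are not needed. In the remaining case their assertion is false.

**Theorem 2.** *Let $\lambda=0$ and $\phi\le1$.*

*(a) For each such $\phi$, uniform consistency can fail, even in probability, for standard Gaussian $X$ and $\varepsilon$. If $\phi<1$, then $R_p\to\infty$ and $\mathrm{gcv}_p/R_p\to1/(1-\phi)$ in probability.*

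*(b) If the law of $Z_{11}$ has no atoms, then $\max_{k:\,|k-p|\ge\eta n}|\mathrm{gcv}_k-R_k|\to0$ almost surely for every $\eta>0$.*

*(c) Statement (b) can fail for a sub-Gaussian law with one atom.*

So neither restriction in (b) can simply be dropped. We do not determine the narrowest window around $k=p$ that must be excluded. The gap in [DPK] is in Proposition E.2, which lets $\lambda\downarrow0$ using a uniform bound on the smoothing matrices of all subsamples. No such bound holds in our examples.

The other theorem of [DPK], the risk equivalence (their Theorem 2.3), is Theorem 3(b) in Section 4. It holds for all parameters.

### Previous proofs

The proof in [DPK, Appendices B–G] expands the ensemble over pairs of subsamples. It computes limiting training and test errors for overlapping pairs, using conditional deterministic equivalents for products of resolvents. It then matches the result with the ensemble risk formula of [PDK]. The isotropic case of the risk equivalence is due to [LJB, PDK].

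The shortest later route I know is that of Patil and Du [PD]. They compare linear and quadratic functionals of the ensemble with those of ridge regression, even for nonlinear responses. They observe that GCV can then be compared using a lemma of [DPK], after which the ridge GCV theorem of [PWRT] applies. This route still rests on deterministic equivalents, and it treats one limit of $p/k$ at a time. Du and Patil [DP] obtain such equivalences from free probability, under a freeness hypothesis. Finite ensembles and other penalties are treated in [BDKPT, KPDTB].

### What is new

Lemma 1, a short deterministic argument, replaces the entire analysis of overlapping subsamples. The proof of Theorem 1 uses no deterministic equivalent, fixed-point equation or risk formula. Uniformity in $k$ comes from a union bound and monotonicity. The proof is complete at the end of Section 3 and cites no result about ridge regression or GCV. To my knowledge Theorem 2 is also new.

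Replacing a concentrated leave-one-out denominator by a constant is a classical idea [BS]. It was applied to averages of sketches in [DLLM] and to row sampling in [NLLM]. For determinantal sampling, an exact analogue of Lemma 1 appears in [MDK].

## 2. Three textbook tools

Below, $c$ and $C$ are positive constants independent of $n$ and $k$, and $\|\cdot\|_{L^m}$ is the norm of a random variable. Put $K=XX^\top/n$.

**(T1) Bai–Yin** [BS, Chapter 5]. Almost surely $\|Z\|/\sqrt n\to1+\sqrt\phi$. If $\phi>1$, the $n$th singular value of $Z/\sqrt n$ tends to $\sqrt\phi-1$. Together with the law of large numbers this gives, almost surely for large $n$,
$$\|K\|\le C,\qquad\|y\|^2\le Cn,\qquad\text{and }K\succeq c\text{ if }\phi>1.$$

**(T2) Burkholder.** Let $F$ be a function of independent variables, and let $F_i$ be a function of all but the $i$th. For $m\ge2$,
$$\|F-\mathbb EF\|_{L^m}^2\le C_m\sum_i\|F-F_i\|_{L^m}^2.$$
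This is Burkholder's inequality for the Doob martingale of $F$, whose $i$th increment has norm at most $2\|F-F_i\|_{L^m}$. In particular, $\|x_1^\top w\|_{L^{4+\delta}}\le C\|w\|$ for fixed $w$.

**(T3) Quadratic forms** [BS, Lemma B.26]. Let $\zeta\in\mathbb R^p$ have i.i.d. entries with mean $0$ and variance $1$. For a fixed matrix $Q$ and $m\ge2$,
$$\mathbb E|\zeta^\top Q\zeta-\operatorname{tr}Q|^m\le C_m\|Q\|^m\big((p\,\mathbb E\zeta_1^4)^{m/2}+p\,\mathbb E|\zeta_1|^{2m}\big).$$

## 3. Proof of Theorem 1

### 3.1 Averaging the inverses of principal submatrices

Let $L$ be a symmetric $n\times n$ matrix with spectrum in $[a,b]\subset(0,\infty)$. Let $A_I$ be the inverse of the principal submatrix $L_{II}$, padded with zeros to size $n\times n$. For $i\in T$ put $d_{T,i}=1/(A_T)_{ii}\in[a,b]$.

Fix $k<n$. Angle brackets denote the average over sets $I$ of size $k$, or over sets $T$ of size $k+1$.

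**Lemma 1.** *Let $\kappa>0$. Suppose that for each $i$, the average of $(d_{T,i}-\kappa)^2$ over the sets $T\ni i$ of size $k+1$ is at most $\theta^2$. Put $M=\langle A_I\rangle$ and $\gamma=\kappa(n-k)/(k+1)$. Then*
$$\|1-(L+\gamma)M\|\le\gamma\Big(\frac{\theta}{a\kappa}+\frac{b}{a^2(k+1)}\Big).$$

*Proof.* Block inversion gives, for $i\in T$,
$$A_{T\setminus i}=A_T-d_{T,i}\,A_Te_ie_i^\top A_T.\tag{1}$$
Row $i$ of $LA_T$ is $e_i^\top$. So by (1), row $i$ of $1-LA_{T\setminus i}$ is $d_{T,i}$ times row $i$ of $A_T$. On the other hand, row $i$ of $1-LA_I$ vanishes if $i\in I$.

Let $D_T$ be diagonal, with entries $d_{T,i}$ for $i\in T$ and $\kappa$ elsewhere. Average the rows just computed, using $\binom n{k+1}/\binom nk=\frac{n-k}{k+1}$. Also average (1) over $T$ and $i\in T$. This gives the two identities
$$1-LM=\frac{n-k}{k+1}\langle D_TA_T\rangle,\qquad \langle A_T\rangle-M=\frac{\langle A_TD_TA_T\rangle}{k+1}.\tag{2}$$
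Hence
$$1-(L+\gamma)M=\frac\gamma\kappa\langle(D_T-\kappa)A_T\rangle+\frac{\gamma}{k+1}\langle A_TD_TA_T\rangle.$$
The last average has norm at most $b/a^2$. For a unit vector $u$, Cauchy–Schwarz in each coordinate gives
$$\|\langle(D_T-\kappa)A_T\rangle u\|^2\le\sum_i\langle(D_T-\kappa)_{ii}^2\rangle\,\langle(A_Tu)_i^2\rangle\le\theta^2/a^2.\qquad\square$$

### 3.2 The numbers $d_{T,i}$ concentrate

For $t\ge0$ put $P_I=1-X_I^\top(X_IX_I^\top+nt)^+X_I$, where $X_I$ consists of the rows in $I$. This equals $nt(X_I^\top X_I+nt)^{-1}$ if $t>0$, and the projection onto $\ker X_I$ if $t=0$. Thus $0\preceq P_I\preceq1$. Adding a row lowers $P_I$ by a positive semidefinite matrix whose rank and norm are at most $1$.

If $L=K+t$ is positive definite, the Schur complement formula reads
$$d_{I\cup i,\,i}=t+x_i^\top P_Ix_i/n\qquad(i\notin I).$$
We take this as the definition if $L$ is singular. For $|I|=k$ its expectation is $\kappa(k,t)=t+\mathbb E\operatorname{tr}(\Sigma P_I)/n$. Since $P_I$ is the identity on $\ker X_I$,
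$$t+r_{\min}(p-k)_+/n\le\kappa(k,t)\le t+r_{\max}p/n.\tag{3}$$

**Lemma 2.** *For each $n$ and $k<n$ choose a deterministic $t=t_k\ge0$. Almost surely,*
$$\max_{k<n}\ \max_i\ \operatorname*{avg}_{|I|=k,\ I\not\ni i}\big(d_{I\cup i,\,i}-\kappa(k,t_k)\big)^2\to0.$$

*Proof.* Put $\alpha=2/(4+\delta)<1/2$. List the infinite array by increasing square corners. By Borel–Cantelli its $l$th entry is $o(l^{1/(4+\delta)})$. So almost surely, for large $n$, all entries of $Z$ are at most $n^\alpha$ in absolute value.

Let $\zeta_{ij}$ be $Z_{ij}\mathbf 1\{|Z_{ij}|\le n^\alpha\}$, centered and scaled to variance $1$. The centering tends to $0$ and the scaling tends to $1$. By (T1), each row $\zeta_i$ is therefore within $o(\sqrt n)$ of row $i$ of $Z$, uniformly in $i$.

Put $Q_I=\Sigma^{1/2}P_I\Sigma^{1/2}$. Up to a uniform $o(1)$, the deviation in the lemma equals
$$Y_{I,i}=(\zeta_i^\top Q_I\zeta_i-\mathbb E\operatorname{tr}Q_I)/n.$$
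Here $Q_I$ is independent of $\zeta_i$, and deleting a row changes $\operatorname{tr}Q_I$ by at most $r_{\max}$. By (T3) and (T2),
$$\mathbb E|Y_{I,i}|^m\le C_m\big(n^{-m/2}+n^{1-(1-2\alpha)m}\big)\le Cn^{-4}$$
for a large fixed $m$. Jensen's inequality gives $\mathbb E\sum_{k,i}(\operatorname{avg}_IY_{I,i}^2)^{m/2}\le Cn^{-2}$, which is summable in $n$. $\square$

### 3.3 A single ridge regression

For $n\times n$ matrices $A$ and $N$ define
$$\mathsf R(A)=\sigma^2+\|X^\top Ay/n-\beta_0\|_\Sigma^2,\qquad \mathsf g(N)=\frac{\|Ny\|^2/n}{(\operatorname{tr}N/n)^2}.$$
The function $\mathsf g$ is invariant under scaling. Put $G_\mu=(K+\mu)^{-1}$. Ridge regression on all the data with penalty $\mu$ has risk $\mathsf R(G_\mu)$ and GCV estimate $\mathsf g(1-KG_\mu)=\mathsf g(G_\mu)$. The consistency of this estimate is known [PWRT]. Here is a direct proof.

**Lemma 3.** *For fixed $\mu>0$, both $\mathsf R(G_\mu)$ and $\mathsf g(G_\mu)$ equal $\mathbb E\mathsf R(G_\mu)+o(1)$ almost surely.*

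*Proof.* Let $\hat\beta$ minimize $\|y-Xb\|^2/n+\mu\|b\|^2$, with minimum value $F$. Define $\hat\beta_i$ and $F_i$ by deleting the $i$th squared residual. With $t=\mu$, put
$$\xi_i=y_i-x_i^\top\hat\beta_i,\qquad P_i=P_{[n]\setminus i},\qquad d_i=d_{[n],i}\ge\mu,\qquad\kappa=\kappa(n-1,\mu).$$
Lemma 2 gives $\max_i|d_i-\kappa|\to0$. At $b=\hat\beta_i+w$ the objective equals $F_i+\mu w^\top P_i^{-1}w+(\xi_i-x_i^\top w)^2/n$. Minimizing over $w$ gives
$$\hat\beta-\hat\beta_i=\frac{P_ix_i\xi_i}{nd_i},\qquad y_i-x_i^\top\hat\beta=\frac{\mu\xi_i}{d_i},\qquad F-F_i=\frac{\mu\xi_i^2}{nd_i}.\tag{4}$$
Since $\|P_ix_i\|^2\le nd_i$, we also have $\|\hat\beta-\hat\beta_i\|^2\le\xi_i^2/(n\mu)$.

Let $m=2+\delta/2$, and let $f(b)$ be either $\|b\|^2$ or $\|b-\beta_0\|_\Sigma^2$. Because $\mu\|\hat\beta_i\|^2\le\|y\|^2/n$, the norm $\|\hat\beta_i\|$ is bounded in $L^{2m}$. By conditioning on the other observations, so are $\xi_i$ and $x_i^\top P_i\nabla f(\hat\beta_i)$. Expanding $f$ at $\hat\beta_i$ and using (4),
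$$\|f(\hat\beta)-f(\hat\beta_i)\|_{L^m}+\|F-F_i\|_{L^m}\le C/n.$$
By (T2), $f(\hat\beta)$ and $F$ are within $Cn^{-1/2}$ of their means in $L^m$. As $m>2$, these deviations tend to $0$ almost surely. This proves the claim for the risk.

The same concentration holds for the training error, which is $F-\mu\|\hat\beta\|^2$. By (4), its mean is
$$\mathbb E[\mu^2\xi_1^2/d_1^2]=(\mu/\kappa)^2\,\mathbb E\xi_1^2+o(1)=(\mu/\kappa)^2\,\mathbb E\mathsf R(G_\mu)+o(1).$$
The first step holds because $d_1^{-2}-\kappa^{-2}$ is bounded and tends to $0$, while $\xi_1^2$ is bounded in $L^2$. The second uses $\mathbb E\xi_1^2=\sigma^2+\mathbb E\|\hat\beta_1-\beta_0\|_\Sigma^2$.

Finally, the GCV denominator is $(n^{-1}\sum_i\mu/d_i)^2=(\mu/\kappa)^2+o(1)$, and $\mu/\kappa\ge c$ by (3). $\square$

### 3.4 Conclusion

For subsample size $k$ take $t_k=\lambda k/n$ and $L=K+t_k$. The ridge fit on $I$ is $X^\top A_Iy/n$. So, with $M_k=\langle A_I\rangle$,
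$$R_k=\mathsf R(M_k),\qquad \mathrm{gcv}_k=\mathsf g(1-KM_k)\quad(k<n),\qquad\mathrm{gcv}_n=\mathsf g(G_\lambda).$$
By (T1), $\mathsf R$ is Lipschitz in operator norm on bounded sets, uniformly in $n$. So is $\mathsf g$, on bounded sets where $\operatorname{tr}N/n\ge c$. Fix a small $\eta<\min(1,\phi)/2$.

**Sizes $k\ge\eta n$.** Since $\lambda>0$ or $\phi>1$, the spectrum of $L$ and the number $\kappa_k=\kappa(k,t_k)$ stay in a fixed compact subset of $(0,\infty)$. For $k<n$ put
$$\mu_k=t_k+\kappa_k\frac{n-k}{k+1}.$$
Lemmas 1 and 2 give $\|1-(K+\mu_k)M_k\|\le\mu_k\Delta_n$, where $\Delta_n\to0$ almost surely and does not depend on $k$. Multiply the matrix on the left by $G_{\mu_k}$, and separately by $KG_{\mu_k}/\mu_k$. Both factors have norm at most $1/\mu_k$, so
$$\|M_k-G_{\mu_k}\|\le\Delta_n,\qquad\|(1-KM_k)/\mu_k-G_{\mu_k}\|\le\Delta_n.\tag{5}$$

Put $\mu_n=\lambda$. All the $\mu_k$ lie in an interval $[\lambda\eta,C_\eta]$. On this interval $G_\mu$ is Lipschitz in $\mu$ and has spectrum bounded away from $0$ and $\infty$. Hence, uniformly in $\eta n\le k\le n$,
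$$\mathrm{gcv}_k-R_k=\mathsf g(G_{\mu_k})-\mathsf R(G_{\mu_k})+o(1).$$
The functions $\mu\mapsto\mathsf g(G_\mu)-\mathsf R(G_\mu)$ are uniformly Lipschitz on the interval. By Lemma 3 they tend to $0$ at its positive rational points. They therefore tend to $0$ uniformly.

**Sizes $k\le\ell:=\lceil\eta n\rceil$.** We claim that $0\preceq M_k\preceq M_\ell$. For $\lambda=0$ this follows from (1). For $\lambda>0$ and $I$ nonempty,
$$u^\top A_Iu=n\min_b\Big\{\|b\|^2+\frac1{\lambda|I|}\sum_{i\in I}(u_i-x_i^\top b)^2\Big\}.$$
The objective for an $\ell$-set is the average of the objectives for its $k$-subsets. A minimum of averages is at least the average of the minima, which proves the claim.

By (3), $\mu_\ell\ge c/\eta$, so (5) gives $\|M_k\|\le C\eta+o(1)$ for all $k\le\ell$. The Lipschitz bounds near $A=0$ and $N=1$ now give
$$|R_k-R_\ell|+|\mathrm{gcv}_k-\mathrm{gcv}_\ell|\le C\eta+o(1).$$
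These constants do not depend on $\eta$. Letting $\eta\downarrow0$ along a sequence proves Theorem 1. $\blacksquare$

## 4. The risk equivalence

Let $(r_j,w_j)$ be the eigenpairs of $\Sigma$. As in [DPK], assume now that $p^{-1}\sum_j\delta_{r_j}\to H$ and $\sum_j(\beta_0^\top w_j)^2\delta_{r_j}\to\nu$ weakly. In their notation, $\nu=\rho^2G$.

Put $h(s)=\int\frac{rs}{r+s}\,dH(r)$. For $\lambda\ge0$ and $\psi\ge\phi$, let $s(\lambda,\psi)$ be the largest nonnegative root of
$$s=\lambda+\psi h(s),\tag{6}$$
with $s=\infty$ if $\lambda$ or $\psi$ is infinite. The ratio $h(s)/s$ decreases strictly from $1$ to $0$. So (6) has at most one positive root, and $s(\lambda,\psi)$ is continuous and nondecreasing in each variable.

For $s\ge s_0:=s(0,\phi)$ put
$$\Psi(s)=\frac{\sigma^2+\int rs^2(r+s)^{-2}\,d\nu(r)}{1-\phi\int r^2(r+s)^{-2}\,dH(r)},\qquad\mathscr R(\lambda,\psi)=\Psi(s(\lambda,\psi)).$$
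For $0<s<\infty$ the denominator exceeds $1-\phi h(s)/s\ge0$. Values at $0$ and $\infty$ are limits in $[0,\infty]$. Substituting $v=1/s$ shows that $\mathscr R(\lambda,\psi)$ is the function $\mathscr R^\lambda_\infty(\phi,\psi)$ of [DPK].

**Theorem 3.** *(a) If $\lambda>0$ or $\phi>1$, and $p/k\to\psi\in[\phi,\infty]$, then $R_k\to\mathscr R(\lambda,\psi)$ almost surely.*

*(b) For every $\phi$, with infinite parameter values allowed,*
$$\min_{\psi\ge\phi}\mathscr R(0,\psi)=\min_{\lambda\ge0}\mathscr R(\lambda,\phi)=\min_{\lambda\ge0,\ \psi\ge\phi}\mathscr R(\lambda,\psi).$$
*For finite $\bar\psi\ge\phi$, put $\bar\lambda=(\bar\psi-\phi)h(s(0,\bar\psi))$. Then $\mathscr R$ is constant on the segment from $(0,\bar\psi)$ to $(\bar\lambda,\phi)$. In particular, if one endpoint is optimal, the whole segment is optimal.*

*Proof of (b).* The function $s(\lambda,\psi)$ takes values in $[s_0,\infty]$. For $s_0<s<\infty$, equation (6) shows that its level set is the segment from $(0,s/h(s))$ to $(s-\phi h(s),\phi)$. The values $s_0$ and $\infty$ are also attained on both axes. So all three minima equal $\min_{[s_0,\infty]}\Psi$.

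The segment in the statement is one of these level sets, unless $s(0,\bar\psi)=s_0$. In that case $\bar\lambda=0$, and $s=s_0$ on the segment by monotonicity. $\square$

Part (a) is the formula that [DPK] import from [PDK]. For a single ridge fit, see also [DW, HMRT]. We derive it so that nothing is assumed.

*Proof of (a).* **One ridge fit.** Use the notation of Lemma 3, and put $P=P_{[n]}$. By Sherman–Morrison, $P=P_i-P_ix_ix_i^\top P_i/(nd_i)$. Hence $\|\mathbb EP-\mathbb EP_1\|\le C/n$ and $Px_i=\mu P_ix_i/d_i$. We also have $1-P=PX^\top X/(n\mu)$ and $\hat\beta=X^\top(y-X\hat\beta)/(n\mu)$. With (4), these give
$$1-P=\frac1n\sum_i\frac{P_ix_ix_i^\top}{d_i},\qquad\hat\beta=\frac1n\sum_i\frac{x_i\xi_i}{d_i}.\tag{7}$$

As in Lemma 3, we may replace $d_1$ by $\kappa$ in an expectation whose remaining factor is bounded in $L^2$. Testing the first identity on unit vectors gives $1-\mathbb EP=(\mathbb EP)\Sigma/\kappa+o(1)$ in operator norm. Thus
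$$\mathbb EP=\kappa(\Sigma+\kappa)^{-1}+o(1).$$
The definition of $\kappa$ becomes $\kappa=\mu+\phi h(\kappa)+o(1)$. Hence $\kappa\to s(\mu,\phi)$, and $\operatorname{tr}G_\mu/n=n^{-1}\sum_i1/d_i\to1/s(\mu,\phi)$.

Put $u=\hat\beta-\beta_0$, $u_1=\hat\beta_1-\beta_0$, $W=\Sigma(\Sigma+\kappa)^{-1}$ and $\bar R=\mathbb E\mathsf R(G_\mu)$. By (7) and (4),
$$\mathbb E[\hat\beta^\top Wu]=\mathbb E\frac{\xi_1x_1^\top Wu_1}{d_1}+\mathbb E\frac{\xi_1^2\,x_1^\top WP_1x_1}{nd_1^2}=-\frac{\mathbb E[u^\top\Sigma Wu]}\kappa+\bar R\,\frac{\operatorname{tr}W^2}{n\kappa}+o(1).$$
For the first term we used $\xi_1=\varepsilon_1-x_1^\top u_1$ and $\mathbb E\|u-u_1\|^2\to0$. For the second, (T2) and (T3) give $x_1^\top WP_1x_1/n-\kappa\operatorname{tr}W^2/n\to0$ in $L^2$.

Now substitute $\hat\beta=u+\beta_0$ and $\mathbb Eu=-(\mathbb EP)\beta_0$, and use $(\kappa+\Sigma)W=\Sigma$:
$$\bar R-\sigma^2=\kappa^2\beta_0^\top\Sigma(\Sigma+\kappa)^{-2}\beta_0+\bar R\operatorname{tr}W^2/n+o(1).$$
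By Lemma 3, $\mathsf R(G_\mu)\to\Psi(s(\mu,\phi))$ almost surely. By the Lipschitz bounds of Section 3.4, this limit and the trace limit hold locally uniformly in $\mu>0$, and up to $\mu=0$ if $\phi>1$. This settles $k=n$.

**The ensemble.** Let $k<n$ and $\psi<\infty$, and put $q=\phi/\psi=\lim k/n$. Take any subsequence along which $\mu_k\to\mu$ and $\kappa_k\to\kappa_*$, and put $s=s(\mu,\phi)>0$. By (5), $R_k\to\Psi(s)$ and $\operatorname{tr}M_k/n\to1/s$.

Since $\operatorname{tr}A_T=\sum_{i\in T}1/d_{T,i}$, Lemma 2 and the second identity in (2) also give $\operatorname{tr}M_k/n\to q/\kappa_*$. So $\kappa_*=qs$, and the definition of $\mu_k$ gives $\mu=q\lambda+(1-q)s$. Inserting this into $s=\mu+\phi h(s)$ yields (6). Hence $s=s(\lambda,\psi)$ along every such subsequence.

If $\psi=\infty$, Section 3.4 gives $\|M_k\|\to0$, so $R_k\to\sigma^2+\int r\,d\nu=\Psi(\infty)$. $\square$

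## 5. Proof of Theorem 2

Here $\lambda=0$. In the counterexamples, $\varepsilon$ is standard Gaussian, $\beta_0$ is any unit vector, and $\Sigma$ is a constant multiple of the identity. So all assumptions of [DPK] hold.

### (a) Gaussian counterexamples

For $\phi=1$ take $p=n-1$ and $k=n$. The residual sum of squares has law $\chi_1^2$ and is independent of the least squares estimator. So $\mathrm{gcv}_n\sim n\chi^2_1$ is independent of $R_n$, and $\mathbb P(|\mathrm{gcv}_n-R_n|\le1)\to0$.

For $\phi<1$ take $k=p$. Let $B$ be the average of the matrices $X_I^{-1}$, padded with zeros to size $p\times n$. Then $BX=1$. Hence $\operatorname{tr}S_p=p$ and $u:=\tilde\beta_p-\beta_0=B\varepsilon$.

For $|J|=p-1$, let $v_J$ be a unit normal to the rows in $J$. Then
$$Be_i=\frac pn\operatorname*{avg}_{J\not\ni i}\frac{v_J}{v_J^\top x_i}.$$
We use a theorem of Pillai and Meng [PM, Theorem 1.1]: if $U,V$ are i.i.d. centered Gaussian vectors whose coordinates have positive variances, then every fixed convex combination of the ratios $U_j/V_j$ is standard Cauchy. The covariance matrix may be singular.

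Let $g$ be an independent standard Gaussian vector. Conditioning on the rows other than $x_i$, we see that $g^\top Be_i$ is $p/n$ times a standard Cauchy variable. It is also $\|Be_i\|$ times an independent standard normal variable. Hence $\mathbb P(\|Be_i\|\le x)\le Cx$ for all $x>0$.

Taking $x=n^{-1/4}$ and applying Markov's inequality to the number of short columns gives $\|B\|_F^2\ge\sqrt n/2$ with probability tending to $1$. Since
$$\mathbb E[e^{-\|u\|^2/2}\mid X]=\det(1+B^\top B)^{-1/2}\le(1+\|B\|_F^2)^{-1/2},$$
it follows that $\|u\|\to\infty$ in probability.

Write $X=O(X^\top X)^{1/2}$. By rotation invariance, $O$ is independent of $X^\top X$. The vector $w=(X^\top X)^{1/2}u=\operatorname{avg}_IO_I^{-1}\varepsilon_I$ is therefore independent of $X^\top X$. The standard Wishart identity [Mu, Theorem 3.2.12] gives
$$\frac{\|Xu\|^2}{\|u\|^2}=\frac{\|w\|^2}{w^\top(X^\top X)^{-1}w}\sim\chi^2_{n-p+1}.$$
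So the training error $\|\varepsilon-Xu\|^2/n$ equals $(1-\phi+o_{\mathbb P}(1))\|u\|^2$. The GCV denominator tends to $(1-\phi)^2$, and $R_p=1+\|u\|^2$. This proves (a).

### (b) Laws without atoms

The next lemma uses a net argument in the style of [RV]. For Gaussian matrices, compare [W].

**Lemma 4.** *Under the hypotheses of (b), there is $\tau>0$ with the following property. Almost surely, for large $n$, every $Z_I$ with $\big||I|-p\big|\ge\eta n$ has all its $\min(|I|,p)$ singular values above $\tau\sqrt n$.*

*Proof.* Let $Y$ be $Z_I$ or its transpose, of size $N\times m$ with $m+\eta n\le N\le2n$. Let $\tau\le1/2$. Constants $C$ below do not depend on $\tau$.

Suppose that $\|Z\|\le3\sqrt n$ and $\|Yu\|\le\tau\sqrt n$ for some unit vector $u$. Round the coordinates of $u$ toward zero to get $w\in(\tau/\sqrt m)\mathbb Z^m$. Then $1/2\le\|w\|\le1$ and $\|Yw\|\le4\tau\sqrt n$. With $D=\sqrt{32/\eta}$, at least $m+\eta n/2$ coordinates of $Yw$ have absolute value at most $D\tau$. For fixed $w$, this has probability at most
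$$2^N\pi(w)^{m+\eta n/2},\qquad\pi(w)=\mathbb P(|w^\top z|\le D\tau),$$
where $z$ is a row of $Y$.

The Berry–Esseen theorem gives $\sup_a\mathbb P(|w^\top z-a|\le x)\le C(x+\|w\|_\infty)/\|w\|$ for every $w\ne0$. We deduce two bounds.

First, $\pi(w)\le\omega(\tau)$, where $\omega(\tau)\to0$ as $\tau\to0$. If $\|w\|_\infty\le\sqrt\tau$, use Berry–Esseen. Otherwise, condition on all entries of $z$ except the one with the largest coefficient. This gives the bound $\sup_a\mathbb P(|Z_{11}-a|\le D\sqrt\tau)$, which tends to $0$ because there are no atoms.

Second, let $w'$ keep only the coordinates of $w$ of size at most $\tau$, and put $l=1+\lfloor\|w'\|/\tau\rfloor\le1+1/\tau$. Then $\pi(w)\le C/l$. This is trivial for $l=1$, and follows from Berry–Esseen applied to $w'$ for $l\ge2$.

For given $l$, a volume comparison leaves at most $(Cl)^m$ choices of $w'$. The vector $w-w'$ has at most $\tau^{-2}$ nonzero coordinates, so it has at most $n^{C_\tau}$ choices. The powers of $l$ cancel, and the total probability is at most $n^{C_\tau}C^n\omega(\tau)^{\eta n/2}$. For small $\tau$ this is eventually below $4^{-n}$. Sum over the at most $2^n$ sets $I$, and apply Borel–Cantelli and (T1). $\square$

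Now let $|k-p|\ge\eta n$. By Lemma 4, the singular values $s$ of every $X_I$ are at least $c\sqrt n$. So the linear maps from $y$ to the fit on $I$, with penalties $0$ and $\lambda>0$, both have norm at most $C/\sqrt n$. They differ in norm by
$$\max_s\Big(\frac1s-\frac s{s^2+k\lambda}\Big)\le\frac{C\lambda}{\sqrt n}.$$
For both penalties, $1-\operatorname{tr}S_k/n\ge1-\min(k,p)/n\ge\eta/2$ for large $n$. Changing the penalty from $0$ to $\lambda$ therefore changes $R_k$ and $\mathrm{gcv}_k$ by at most $C\lambda$, uniformly in these $k$. Apply Theorem 1 and let $\lambda\downarrow0$. This proves (b).

The same argument extends Theorem 3(a) to laws without atoms when $\lambda=0$ and $\psi\ne1$.

### (c) A law with one atom

Take $p=\lfloor n/20\rfloor$ and any $k$ with $k/n\to1/3$. Let $X_{ij}=a_{ij}g_{ij}$, where the $g_{ij}$ are standard normal and all variables are independent. The factor $a_{ij}$ takes the following values:

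- $0$, with probability $1/2$;
- $b_m\in(0,1)$, called *type $m$*, with probability $1/(20\cdot4^m)$ for each $m\ge1$;
- $1$, otherwise.

The numbers $b_m$ will be chosen inductively. Here $\Sigma$ is $v=\mathbb EX_{11}^2$ times the identity.

At $n=20\cdot2^m$, let $E_m$ be the event that:

- exactly one entry $(i,j)$ has type $m$, and none has a higher type;
- every column has at least $0.4n$ zeros;
- any two columns share at most $0.27n$ zeros.

The first condition has probability tending to $e^{-4/3}$. The other two have probability tending to $1$, by Hoeffding's inequality.

On $E_m$, any two columns of any $X_I$ together have nonzero entries in at least $k-0.27n>p+1$ rows. By Hall's theorem, the nonzero columns of $X_I$ can be matched to distinct rows in which they are nonzero. They are therefore almost surely linearly independent, and $\operatorname{rank}X_I\ge p-1$. The same holds after replacing $X_{ij}$ by $0$.

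Let $b_m\to0$ with everything else fixed. Then $X_I^+$ stays bounded unless $X_{ij}$ is the only nonzero entry in column $j$ of $X_I$. Such sets $I$ exist, because column $j$ has at least $k$ zeros. For each of them, only row $j$ of $X_I^+$ depends on $b_m$. That row is $1/b_m$ times a fixed vector whose $i$th entry is $1/g_{ij}$, so these rows cannot cancel in the average.

Write $\tilde\beta$ for the ensemble and $\vartheta=e_j^\top\tilde\beta$. Since $\varepsilon$ has a density, almost surely $|\vartheta|\to\infty$ as $b_m\to0$, while the other coordinates of $\tilde\beta$ stay bounded. The law of the data given $E_m$ involves only $b_1,\dots,b_m$. So for all large $m$ we can choose $b_m$ such that, with probability at least $1/2$ given $E_m$,
$$|\vartheta|\ge m\,(1+\|\tilde\beta-\vartheta e_j\|).$$

With probability tending to $1$, $\|X\|$ and $\|y\|$ are $O(\sqrt n)$, and by Bernstein's inequality all columns have squared norm $(v+o(1))n$. Hence, with probability bounded away from $0$ along $n=20\cdot2^m$, both $R_k$ and the training error equal $(v+o(1))\vartheta^2$ with $|\vartheta|\ge m$. The GCV denominator there tends to $(19/20)^2$. So $\mathrm{gcv}_k-R_k$ does not tend to $0$ in probability. $\blacksquare$

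## References

[BDKPT] P. C. Bellec, J.-H. Du, T. Koriyama, P. Patil, K. Tan. Corrected generalized cross-validation for finite ensembles of penalized estimators. arXiv:2310.01374.

[BS] Z. Bai, J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.

[DLLM] M. Dereziński, F. Liang, Z. Liao, M. W. Mahoney. Precise expressions for random projections: low-rank approximation and randomized Newton. arXiv:2006.10653.

[DP] J.-H. Du, P. Patil. Implicit regularization paths of weighted neural representations. arXiv:2408.15784.

[DPK] J.-H. Du, P. Patil, A. K. Kuchibhotla. Subsample ridge ensembles: equivalences and generalized cross-validation. ICML 2023; arXiv:2304.13016.

[DW] E. Dobriban, S. Wager. High-dimensional asymptotics of prediction: ridge regression and classification. *Ann. Statist.* 46 (2018).

[HMRT] T. Hastie, A. Montanari, S. Rosset, R. J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. *Ann. Statist.* 50 (2022).

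[KPDTB] T. Koriyama, P. Patil, J.-H. Du, K. Tan, P. C. Bellec. Precise asymptotics of bagging regularized M-estimators. arXiv:2409.15252.

[LJB] D. LeJeune, H. Javadi, R. Baraniuk. The implicit regularization of ordinary least squares ensembles. AISTATS 2020.

[MDK] M. Mutný, M. Dereziński, A. Krause. Convergence analysis of block coordinate algorithms with determinantal sampling. AISTATS 2020.

[Mu] R. J. Muirhead. *Aspects of Multivariate Statistical Theory*. Wiley, 1982.

[NLLM] C. Niu, Z. Liao, Z. Ling, M. W. Mahoney. Fundamental bias in inverting random sampling matrices with application to sub-sampled Newton. arXiv:2502.13583.

[PD] P. Patil, J.-H. Du. Generalized equivalences between subsampling and ridge regularization. arXiv:2305.18496.

[PDK] P. Patil, J.-H. Du, A. K. Kuchibhotla. Bagging in overparameterized learning: risk characterization and risk monotonization. arXiv:2210.11445.

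[PM] N. S. Pillai, X.-L. Meng. An unexpected encounter with Cauchy and Lévy. *Ann. Statist.* 44 (2016); arXiv:1505.01957.

[PWRT] P. Patil, Y. Wei, A. Rinaldo, R. Tibshirani. Uniform consistency of cross-validation estimators for high-dimensional ridge regression. AISTATS 2021.

[RV] M. Rudelson, R. Vershynin. Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* 62 (2009).

[W] Y. Wang. Random matrices and erasure robust frames. arXiv:1403.5969.
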